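\documentclass{amsart}
\usepackage{amssymb}
\input xy
\xyoption{all}
\newenvironment{theorem}[2][Theorem]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}\hskip \labelsep {\bfseries #2}]}{\end{trivlist}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\fd}{fd}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}

\title[Descent of formal smoothness]{An elementary proof of the descent theorem for formal smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Majadas' descent theorem for formal smoothness using one explicit matrix and the naturality of connecting homomorphisms. The proof needs neither differential graded algebras nor Cohen factorizations, and it works for arbitrary local rings. Avramov's injectivity theorem, on which the original proof depends, is not assumed and follows as a corollary.
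\end{abstract}

\maketitle

The purpose of this paper is to give a short and self-contained proof of the main result of \cite{Ma}. From that result Majadas derives the descent of quasi-excellence along flat local homomorphisms of finite type, a relative Kunz theorem for contracting endomorphisms, and several other regularity criteria. We first recall the statement and what its known proofs require.\\
\\*
\emph{A. The descent theorem.} Write $H_n(A,B,M)$ for Andr\'e-Quillen homology and $\fd$ for flat dimension. Formal smoothness always refers to the topologies of the maximal ideals. The following is \cite[Theorem 1]{Ma}.

\begin{theorem}{(Majadas)}
Consider noetherian local rings and local homomorphisms forming a commutative square
$$
\xymatrix{ (A,\fm,k) \ar[r]^u \ar[d] & (B,\fn,l) \ar[d] \\
(\tilde A,\tilde\fm,\tilde k) \ar[r] & (\tilde B,\tilde\fn,\tilde l). }
$$
Suppose that $\Tor_i^A(\tilde A,B)=0$ for $i>0$, that $H_1(A,B,\tilde l)\to H_1(\tilde A,\tilde B,\tilde l)$ is zero, that the localization of $\tilde A\otimes_AB$ at the inverse image of $\tilde\fn$ is noetherian, and that $\fd_{\tilde A\otimes_AB}(\tilde B)<\infty$. Then $u$ is formally smooth.\\
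\end{theorem}

\noindent\emph{B. Earlier proofs.} The proof in \cite{Ma} is a diagram chase in Jacobi-Zariski sequences. Its difficulty lies in the following result, quoted there from \cite{Av82} (the flat case is in \cite{Av75}).

\begin{theorem}{(Avramov)}
If $R\to(S,\fn,l)$ is a local homomorphism of noetherian local rings with $\fd_R(S)<\infty$, then $H_2(R,l,l)\to H_2(S,l,l)$ is injective.
\end{theorem}

Avramov's proof uses minimal differential graded algebra resolutions. The simplest proof we know of is due to Alvite, Barral and Majadas \cite{ABM1}, who adapt an argument of Gulliksen \cite[1.4.9]{GL}. They reduce to a surjection by a Cohen factorization \cite{AFH} and express $H_2$ through Koszul homology. They then construct a derivation of degree $-2$ on a Tate resolution, one skeleton at a time, and evaluate its iterates on divided powers. A similar argument is in \cite{St}. In \cite[Section 2]{ABM2} the same three authors extend Avramov's theorem to non-noetherian rings, using change of rings spectral sequences and the multiplicative structure of $\Tor$.\\
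\\*
\emph{C. The present proof.} In terms of polynomial presentations, the theorem comes down to showing that a minimal generator $t$ of an ideal $I$ remains minimal in a certain larger ideal $J$. If it does not, we write down a matrix $D$ with $D^2=t\cdot1$. Modulo $I$ this matrix defines a periodic complex, and mapping that complex to an arbitrary free resolution shows that the flat dimension is infinite (Lemma \ref{key}).

The periodic complex need not be exact, and the resolution need not be minimal or carry a product. This removes Tate resolutions, divided powers and their derivations. The lemma needs no finiteness or surjectivity either, which removes completions and Cohen factorizations. Of Andr\'e-Quillen homology we use only the description of $H_1$ by a presentation, which may be taken as its definition.

Several ideas are borrowed. Iterating an operator of degree $-2$ until a unit appears is Gulliksen's strategy \cite[1.4.9]{GL}, followed also in \cite{ABM1}. Our operator is a form of the cohomology operators of Gulliksen \cite{Gu} and Eisenbud \cite{Ei}. The matrix $D$ is the usual Koszul matrix factorization \cite{Kn}, \cite{BGS}. For noetherian $Q$ and $S=Q/J$, the statement of Lemma \ref{key} is essentially the surjective case of Avramov's theorem, in the form found in \cite{St}; if moreover $I$ is generated by a non-zero-divisor, it goes back to Shamash \cite{Sh}. A reduction to finitely many polynomial variables, as in Proposition \ref{conormal}, is also used in \cite{ABM2}. What we add is the proof of Lemma \ref{key} by comparison with the periodic complex, and the direct passage from it to the theorem.\\

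Section 1 contains the argument on flat dimension, and Section 2 the theorem and two applications. The standard facts we need are collected in an Appendix. Rings are commutative, and local rings are not assumed to be noetherian.

\section{Finite flat dimension}

\begin{lem}\label{key}
Let $(Q,\fq,K)\to S$ be a local homomorphism of local rings with kernel $J$. Let $I\subset J$ be an ideal of $Q$ and $R=Q/I$. If $\fd_R(S)<\infty$, then $I/\fq I\to J/\fq J$ is injective.
\end{lem}

\begin{proof}
Suppose not. Then there is an element
$$t=a_1x_1+\dots+a_rx_r\in I\smallsetminus\fq I,\qquad a_i\in\fq,\quad x_i\in J\subset\fq .$$
Define square matrices over $Q$ by
$$D_0=(0),\qquad D_i=\begin{pmatrix} D_{i-1} & x_i\cdot 1\\ a_i\cdot 1 & -D_{i-1}\end{pmatrix},$$
and let $D=D_r$, of size $N=2^r$. By induction $D_i^2=(a_1x_1+\dots+a_ix_i)\cdot1$, so $D^2=t\cdot1$. All entries of $D$ lie in $\fq$, and those of its first row lie in $J$.

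Since $t\in I$, we have a complex of free $R$-modules in degrees $\geq0$,
$$T:\qquad\cdots\xrightarrow{D}R^N\xrightarrow{D}R^N\xrightarrow{D}R^N .$$
Let $\varepsilon:T_0=R^N\to S$ send a column vector to the image of its first coordinate. The first row of $D$ vanishes in $S$, so $\varepsilon D=0$. Let $F$ be any free resolution of the $R$-module $S$. As the $T_i$ are free and $F\to S\to0$ is exact, $\varepsilon$ lifts to a map of complexes $T\to F$.

Choose a hyperplane $I'/\fq I$ of the $K$-vector space $I/\fq I$ that does not contain the class of $t$. Then $t$ is a basis of $I/I'$, and $\fq/I'$ is an $R$-module because $\fq I\subset I'$. So we have exact sequences of $R$-modules
$$0\to\fq/I\to R\to K\to0,\qquad\quad 0\to K\xrightarrow{\,t\,}\fq/I'\to\fq/I\to0 .$$
For every complex $C$ of free $R$-modules, their connecting homomorphisms compose to a map, natural in $C$,
$$\chi:H_{i+2}(C\otimes_RK)\to H_{i+1}(C\otimes_R\fq/I)\to H_i(C\otimes_RK).$$

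Take $C=T$. Since $D$ vanishes modulo $\fq$, we have $H_i(T\otimes_RK)=K^N$ for all $i\geq0$. For $v\in Q^N$, the first connecting homomorphism sends the class of $v$ to the class of $Dv$. The second sends the class of $Dv$ to the class of $v$, because $D(Dv)=tv$. Thus $\chi$ is the identity of $K^N$.

By naturality, for each $n$ the map $T\to F$ gives a commutative square
$$
\xymatrix{ H_{2n}(T\otimes_RK) \ar[r] \ar[d]_{\chi^n}^{\simeq} & \Tor^R_{2n}(S,K) \ar[d]^{\chi^n} \\
H_0(T\otimes_RK) \ar[r]^-{\varepsilon\otimes K} & S/\fq S. }
$$
The bottom map sends the first basis vector to $1\neq0$. Hence $\Tor^R_{2n}(S,K)\neq0$ for all $n$, contradicting $\fd_R(S)<\infty$.
\end{proof}

\begin{prop}\label{conormal}
Let $I$ be an ideal of a ring $P$, and let $S$ be a $P/I$-algebra with $\fd_{P/I}(S)<\infty$. Assume that $S$ is a local ring, with residue field $L$. Let $Q=P[Y]$ be a polynomial ring in any set of variables, and $Q\to S$ a $P$-algebra homomorphism with kernel $J$. Then
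$$I\otimes_PL\to J\otimes_QL$$
is injective.
\end{prop}

\begin{proof}
The module $J\otimes_QL$ is the direct limit of the modules $(J\cap P[Y'])\otimes_{P[Y']}L$ over the finite subsets $Y'\subset Y$. So we may assume that $Y$ is finite. Then $S$ has finite flat dimension over $Q/IQ=(P/I)[Y]$ (Appendix 2).

Let $\fq$ be the kernel of $Q\to L$, and $K\subset L$ the residue field of $Q_\fq$. The local homomorphism $Q_\fq\to S$ has kernel $J_\fq$, and localizing a flat resolution shows that $S$ has finite flat dimension over $Q_\fq/IQ_\fq$. By Lemma \ref{key}, the map $IQ\otimes_QK\to J\otimes_QK$ is injective. It remains injective after applying $-\otimes_KL$. Finally $IQ=I\otimes_PQ$, since $Q$ is a free $P$-module, and so $IQ\otimes_QL=I\otimes_PL$.
\end{proof}

\section{Formal smoothness}

The next statement contains Majadas' theorem. It omits all the noetherian hypotheses and asks only for the vanishing of $\Tor_1$.

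\begin{thm}\label{main}
Consider local rings and local homomorphisms forming a commutative square
$$
\xymatrix{ (A,\fm,k) \ar[r]^u \ar[d] & (B,\fn,l) \ar[d] \\
(\tilde A,\tilde\fm,\tilde k) \ar[r] & (\tilde B,\tilde\fn,\tilde l). }
$$
Suppose that\\*
(i) $\Tor_1^A(\tilde A,B)=0$,\\*
(ii) the map $H_1(A,B,\tilde l)\to H_1(\tilde A,\tilde B,\tilde l)$ is zero,\\*
(iii) $\fd_{\tilde A\otimes_AB}(\tilde B)<\infty$.

Then $H_1(A,B,l)=0$, and $u$ is formally smooth.
\end{thm}

\begin{proof}
Write $B=P/I$ with $P=A[X]$ a polynomial ring. Put $\tilde P=\tilde A[X]$ and $\tilde I=\tilde A\otimes_AI=\tilde P\otimes_PI$. By (i), the sequence
$$0\to\tilde I\to\tilde P\to\tilde A\otimes_AB\to0$$
is exact. Extend the composite $\tilde P\to\tilde A\otimes_AB\to\tilde B$ to a surjection $Q=\tilde P[Y]\to\tilde B$, and let $J$ be its kernel. By (iii) and Proposition \ref{conormal}, the map
$$I\otimes_P\tilde l=\tilde I\otimes_{\tilde P}\tilde l\longrightarrow J\otimes_Q\tilde l$$
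is injective. The map in (ii) is its restriction to the subspaces $H_1(A,B,\tilde l)\subset I\otimes_P\tilde l$ and $H_1(\tilde A,\tilde B,\tilde l)\subset J\otimes_Q\tilde l$ (Appendix 1). It is therefore both injective and zero, whence
$$H_1(A,B,l)\otimes_l\tilde l=H_1(A,B,\tilde l)=0 .$$
So $H_1(A,B,l)=0$, and $u$ is formally smooth (Appendix 3).
\end{proof}

\begin{rem}
(i) In view of the non-noetherian form of Avramov's theorem in \cite{ABM2}, we claim no priority for the removal of the noetherian hypotheses.\\*
(ii) The analogue for complete intersections in \cite[Section 2]{Ma} is a separate result, which depends on an injectivity statement for $H_4$. We do not treat it here.
\end{rem}

\noindent\emph{Applications}\\
\\*
\emph{A. Avramov's theorem.}

The result quoted in \cite{Ma} is itself a quick consequence of Section 1.

\begin{cor}\label{avramov} {\rm (\cite{Av82}, \cite{ABM2})}
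If $R\to(S,\fn,l)$ is a local homomorphism of local rings with $\fd_R(S)<\infty$, then $H_2(R,l,l)\to H_2(S,l,l)$ is injective.
\end{cor}

\begin{proof}
Write $R=\mathbb Z[X]/I$ and, compatibly, $S=\mathbb Z[X,Y]/J$. The Jacobi-Zariski sequences of $\mathbb Z\to R\to l$ and $\mathbb Z\to S\to l$ give a commutative square
$$
\xymatrix{ H_2(R,l,l) \ar[r] \ar[d] & H_1(\mathbb Z,R,l) \ar[d] \\
H_2(S,l,l) \ar[r] & H_1(\mathbb Z,S,l). }
$$
The top map is injective by Appendix 4, and the right one by Proposition \ref{conormal} and Appendix 1. Hence so is the left one.
\end{proof}

\noindent\emph{B. Rodicio's theorem.}

In \cite{Ma} the following result is recovered when $B\otimes_AB$ is noetherian. With Theorem \ref{main}, the same deduction gives it in full.

\begin{cor} {\rm (\cite{Ro})}
A flat homomorphism of noetherian rings $u:A\to B$ with $\fd_{B\otimes_AB}(B)<\infty$ is regular.
\end{cor}

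\begin{proof}
Let $\fq$ be a prime of $B$ and $\fp=u^{-1}(\fq)$. Apply Theorem \ref{main} to $A_\fp\to B_\fq$ with $\tilde A=\tilde B=B_\fq$. Condition (i) holds by flatness, (ii) because $H_1(B_\fq,B_\fq,-)=0$, and (iii) by localization. So every $A_\fp\to B_\fq$ is formally smooth. For noetherian local rings this means flat with geometrically regular closed fiber \cite[$0_{IV}$ 19.7.1, 22.5.8]{EGA}, and therefore $u$ is regular.
\end{proof}

\appendix
\section{Standard facts used in the proofs}

Item 1 recalls what $H_1$ is. Items 2 and 3 are well known, and we prove them for completeness. Item 4 is used only in Corollary \ref{avramov}.\\

1. Let $B=P/I$ with $P$ a polynomial $A$-algebra, and let $M$ be a $B$-module. Then
$$H_1(A,B,M)=\ker\big(I\otimes_PM\xrightarrow{\ d\ }\Omega_{P|A}\otimes_PM\big).$$
For a commutative square of rings with compatible presentations, the map on $H_1$ is induced by the map between the two ideals. (See \cite[3.36, 5.1, 6.1, 6.3]{An} for the agreement with the simplicial definition.) In particular, if $B\to l\to\tilde l$ are ring homomorphisms with $l$ and $\tilde l$ fields, then $H_1(A,B,\tilde l)=H_1(A,B,l)\otimes_l\tilde l$.\\

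2. If $M$ is an $R[y_1,\dots,y_s]$-module, then $\fd_{R[y_1,\dots,y_s]}(M)\leq\fd_R(M)+s$.

By induction it suffices to treat one variable $y$. We have an exact sequence of $R[y]$-modules
$$0\to R[y]\otimes_RM\xrightarrow{\,y\otimes1-1\otimes y\,}R[y]\otimes_RM\to M\to0,$$
and $\fd_{R[y]}(R[y]\otimes_RM)\leq\fd_R(M)$ by flat base change.\\

3. If $A\to(B,\fn,l)$ is a local homomorphism with $H_1(A,B,l)=0$, then it is formally smooth. This is the easy direction of Andr\'e's criterion \cite[16.17]{An}.

Let $C$ be an $A$-algebra, $N$ a nilpotent ideal of $C$, and $h:B\to C/N$ an $A$-algebra homomorphism killing a power of $\fn$. By definition \cite[$0_{IV}$ 19.3.1]{EGA}, it suffices to lift $h$ to an $A$-algebra homomorphism $B\to C$ killing a power of $\fn$. Let $\fc\supset N$ be the inverse image in $C$ of the ideal generated by $h(\fn)$. It is nilpotent, and every lift of $h$ sends $\fn$ into $\fc$, so the last condition is automatic. Lifting successively through the rings $C/\fc^iN$, we may assume that $\fc N=0$. Then $N^2=0$, and $h$ makes $N$ an $l$-vector space.

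With $B=P/I$ as in 1, lift $P\to B\to C/N$ to an $A$-algebra homomorphism $\psi:P\to C$. Its restriction to $I$ induces an $l$-linear map $I\otimes_Pl\to N$. This map extends to $\Omega_{P|A}\otimes_Pl$, since $d$ is injective by hypothesis. In other words, there is an $A$-derivation $\partial:P\to N$ that agrees with $\psi$ on $I$. As $N^2=0$, the map $\psi-\partial$ is an $A$-algebra homomorphism. It vanishes on $I$ and induces the required lift.\\

4. For a homomorphism $R\to l$ to a field, the connecting map $H_2(R,l,l)\to H_1(\mathbb Z,R,l)$ is injective.

By the Jacobi-Zariski sequence \cite[5.1]{An}, its kernel is the image of $H_2(\mathbb Z,l,l)$. If $l_0$ is the prime field of $l$, we also have an exact sequence
$$H_2(\mathbb Z,l_0,l)\to H_2(\mathbb Z,l,l)\to H_2(l_0,l,l).$$
The first term vanishes because $l_0$ is a localization of $\mathbb Z$ or its quotient by a non-zero-divisor \cite[5.27, 6.25]{An}. The last one vanishes because $l_0\to l$ is a field extension \cite[7.4]{An}.

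\begin{thebibliography}{ABM2}

\bibitem[ABM1]{ABM1} S. Alvite, N. G. Barral, J. Majadas, \emph{On a theorem of Gulliksen on the homology of local rings}, arXiv:2207.02153.

\bibitem[ABM2]{ABM2} S. Alvite, N. G. Barral, J. Majadas, \emph{Formally regular rings and descent of regularity}, arXiv:2207.04450.

\bibitem[An]{An} M. Andr\'e, \emph{Homologie des alg\`ebres commutatives}, Grundlehren Math. Wiss. 206, Springer, 1974.

\bibitem[Av1]{Av75} L. L. Avramov, \emph{Flat morphisms of complete intersections}, Dokl. Akad. Nauk SSSR 225 (1975), 11--14.

\bibitem[Av2]{Av82} L. L. Avramov, \emph{Descente des d\'eviations par homomorphismes locaux et g\'en\'eration des id\'eaux de dimension projective finie}, C. R. Acad. Sci. Paris S\'er. I Math. 295 (1982), 665--668.

\bibitem[AFH]{AFH} L. L. Avramov, H.-B. Foxby, B. Herzog, \emph{Structure of local homomorphisms}, J. Algebra 164 (1994), 124--145.

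\bibitem[BGS]{BGS} R.-O. Buchweitz, G.-M. Greuel, F.-O. Schreyer, \emph{Cohen-Macaulay modules on hypersurface singularities II}, Invent. Math. 88 (1987), 165--182.

\bibitem[Ei]{Ei} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980), 35--64.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, Premi\`ere partie}, Publ. Math. IH\'ES 20 (1964).

\bibitem[Gu]{Gu} T. H. Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. 34 (1974), 167--183.

\bibitem[GL]{GL} T. H. Gulliksen, G. Levin, \emph{Homology of local rings}, Queen's Papers in Pure and Applied Mathematics 20, Kingston, 1969.

\bibitem[Kn]{Kn} H. Kn\"orrer, \emph{Cohen-Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987), 153--164.

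\bibitem[Ma]{Ma} J. Majadas, \emph{A descent theorem for formal smoothness}, arXiv:1209.5055.

\bibitem[Ro]{Ro} A. G. Rodicio, \emph{Smooth algebras and vanishing of Hochschild homology}, Comment. Math. Helv. 65 (1990), 474--477.

\bibitem[Sh]{Sh} J. Shamash, \emph{The Poincar\'e series of a local ring}, J. Algebra 12 (1969), 453--470.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}, chapter ``Divided Power Algebra'', section ``Application to complete intersections''.

\end{thebibliography}

\end{document}
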